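# On the Information Dimension Rate of Gaussian Processes: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2017, Geiger and Koch introduced the information dimension rate, an extension of Rényi's information dimension to stochastic processes. Their main theorem bounds this rate, for a stationary multivariate process, by the average rank of the derivative of the spectral distribution function (SDF), and shows that Gaussian processes attain the bound. This paper gives a short, self-contained proof that covers arbitrary matrix-valued SDFs. Replacing the quantizer by additive Gaussian noise costs at most a constant per coordinate and leaves a log-determinant, which is evaluated by concavity. The argument determines the entropy rate of a quantized Gaussian process to within a universal constant per component, at every step size. Its first lemma also yields the equality of information dimension rate and rate-distortion dimension.

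## I. Introduction

In 1959, Rényi [1] assigned a dimension to a random variable by comparing the entropy of its uniform quantization, at step size $1/m$, with $\log m$. Kawabata and Dembo [2] later proved that the same number governs the rate-distortion function at low distortion.

Geiger and Koch [3], [4] carried these notions over to stochastic processes. Their *information dimension rate* $d(\{\mathbf X_t\})$ uses the entropy rate of the quantized process in place of the entropy. They proved that a stationary, $L$-variate process with spectral distribution function (SDF) $\mathsf F$ satisfies

$$
\overline d(\{\mathbf X_t\})\le\int_{-1/2}^{1/2}\operatorname{rank}\mathsf F'(\theta)\,\mathrm d\theta \tag{1}
$$

and that equality holds in the Gaussian case [3, Th. 10].

Their proof [3, Apps. D–F] first reduces (1) to the Gaussian case through the rate-distortion dimension and reverse water-filling. It then computes the SDF of the quantized process with Bussgang's theorem, bounds the relative entropy between the dithered quantizer output and a Gaussian vector, and invokes a theorem of Wiener and Masani [5, Th. 7.10]. Finally, it removes the frequencies at which the quantization error is large and controls the perturbed eigenvalues on the remaining ones. The only shorter proof known to us is the one attributed in [3, Sec. IV-C] to a reviewer. That proof treats univariate Gaussian processes with a spectral density, and it starts from [3, Th. 9] and the spectral formula for the rate-distortion function.

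More recently, Tamir [6] bounded the entropy rate of an integer-valued process from above in terms of that process's own spectrum. Magland [7] proposed, and tested numerically, an approximation to the entropy rate of a quantized univariate Gaussian process in terms of the input spectrum. It has the asymptotics predicted by (1), but its error is not bounded there.

In this paper, we prove (1) and the Gaussian equality by removing the quantizer *before* any spectral analysis is done. For an $n$-dimensional Gaussian vector $\mathbf X$ with covariance matrix $C$, we show that

$$
\Bigl|H([\mathbf X]_m)-\tfrac12\log\det(I_n+m^2C)\Bigr|\le 2.12\,n. \tag{2}
$$

The upper bound on the entropy contained in (2) holds without Gaussianity. The error term does not depend on $m$ or $C$, so it disappears after division by $n\log m$. It remains to evaluate the determinant and apply dominated convergence. The proof needs no rate-distortion theory, no prediction theory, and no information about the spectrum of the quantized process.

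The techniques have precedents. Guionnet and Shlyakhtenko [8] expressed the dimension of a fixed measure through Gaussian smoothing; see also Wu and Verdú [9]. Constant-gap bounds for dithered quantizers are due to Ziv [10] and to Zamir and Feder [11]. Bounding a discrete entropy by adding uniform noise is a textbook device [12, Sec. 9.7], also used in [3] and [6]. The determinant limit is a case of the matrix Szegő theorem [5], which we prove instead of quoting. That proof uses the inequalities of Berezin [13] and Lieb [14], a known route to Szegő-type theorems; see, e.g., Camper and Mitkovski [15]. Our contribution is to combine these ideas into a short proof of the full theorem.

Section II fixes the notation and lists the standard facts we use. Section III proves (2). Section IV deduces the main theorem and, as a by-product, [3, Th. 9]. Section V contains closing remarks, and the determinant is evaluated in the Appendix.

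## II. Notation and Preliminaries

Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, $I_n$ is the identity matrix, and $(\cdot)^{\mathsf H}$ is the conjugate transpose. We write $H$, $h$, and $I(\cdot\,;\cdot)$ for entropy, differential entropy, and mutual information. Integrals without limits extend over $[-1/2,1/2]$, and $\lambda$ is Lebesgue measure on this interval.

For $m\in\mathbb N$, put $[\mathbf X]_m\triangleq\lfloor m\mathbf X\rfloor/m$, where the floor acts on each coordinate. Given an $\mathbb R^L$-valued process $\{\mathbf X_t\}$, we stack $\mathbf X_1,\dots,\mathbf X_k$ into a vector $\mathbf X_1^k\in\mathbb R^{kL}$.

**Definition 1** ([3, Def. 2])**.** The *information dimension rate* of $\{\mathbf X_t\}$ is

$$
d(\{\mathbf X_t\})\triangleq\lim_{m\to\infty}\lim_{k\to\infty}\frac{H([\mathbf X_1^k]_m)}{k\log m}. \tag{3}
$$

Taking upper or lower limits instead gives $\overline d(\{\mathbf X_t\})$ and $\underline d(\{\mathbf X_t\})$.

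For a stationary process, the entropy rate $H'_m\triangleq\lim_k H([\mathbf X_1^k]_m)/k$ exists by subadditivity.

Besides the chain rule, data processing, and the fact that conditioning cannot increase entropy, we need one result from information theory [12, Th. 9.6.5]. If $\mathbf W\in\mathbb R^n$ has a density and covariance matrix $C_{\mathbf W}$, then

$$
h(\mathbf W)\le\tfrac12\log\det(2\pi e\,C_{\mathbf W}), \tag{4}
$$

with equality for Gaussian $\mathbf W$. Since $\det C_{\mathbf W}\le(\operatorname{tr}C_{\mathbf W}/n)^n$, this gives

$$
\mathsf E\|\mathbf W\|^2\le4n\quad\Longrightarrow\quad h(\mathbf W)\le\gamma n,\qquad \gamma\triangleq\tfrac12\log(8\pi e)<2.12. \tag{5}
$$

The SDF of a stationary, finite-variance process with mean $\boldsymbol\mu$ is a bounded, right-continuous, $L\times L$ matrix function $\mathsf F$ with positive semidefinite increments such that

$$
K(\tau)\triangleq\mathsf E\bigl[(\mathbf X_{t+\tau}-\boldsymbol\mu)(\mathbf X_t-\boldsymbol\mu)^{\mathsf T}\bigr]=\int e^{-\imath2\pi\tau\theta}\,\mathrm d\mathsf F(\theta). \tag{6}
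$$

By Lebesgue's differentiation and decomposition theorems, $\mathsf F'$ exists and is positive semidefinite almost everywhere, and $\mathrm d\mathsf F$ is the sum of $\mathsf F'\,\mathrm d\theta$ and a positive semidefinite measure carried by a null set. In particular, $\operatorname{tr}\mathsf F'$ is integrable, and every continuous $\mathbb C^L$-valued function $\mathbf w$ satisfies

$$
\int\mathbf w^{\mathsf H}\,\mathsf F'\,\mathbf w\,\mathrm d\theta\le\int\mathbf w^{\mathsf H}\,\mathrm d\mathsf F\,\mathbf w. \tag{7}
$$

## III. Entropy of Quantized Random Vectors

In this section, $\mathbf Z$ is a random vector in $\mathbb R^n$ and $\mathbf Q\triangleq\lfloor\mathbf Z\rfloor$. The first lemma says that an approximation of $\mathbf Z$ with unit mean-square error per coordinate reveals all but $\gamma n$ nats of $\mathbf Q$.

**Lemma 1.** *If $\mathsf E\|\mathbf Z-\mathbf Y\|^2\le n$, then*

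$$
H(\mathbf Q)\le I(\mathbf Z;\mathbf Y)+\gamma n. \tag{8}
$$

*Proof:* Let $\mathbf U$ be uniform on $[0,1)^n$ and independent of $(\mathbf Z,\mathbf Y)$. The points $\mathbf Q+\mathbf U$ and $\mathbf Z$ lie in the same unit cube, so $\mathsf E\|\mathbf Q+\mathbf U-\mathbf Y\|^2\le4n$. Given $\mathbf Y$, the density of $\mathbf Q+\mathbf U$ on the cube $\mathbf q+[0,1)^n$ equals $\mathbb P(\mathbf Q=\mathbf q\mid\mathbf Y)$. Hence, by (5),

$$
H(\mathbf Q|\mathbf Y)=h(\mathbf Q+\mathbf U|\mathbf Y)\le h(\mathbf Q+\mathbf U-\mathbf Y)\le\gamma n.
$$

Now use $H(\mathbf Q)=I(\mathbf Q;\mathbf Y)+H(\mathbf Q|\mathbf Y)$, which holds in $[0,\infty]$, and $I(\mathbf Q;\mathbf Y)\le I(\mathbf Z;\mathbf Y)$. ∎

Choosing for $\mathbf Y$ the output of a Gaussian channel gives bounds in both directions.

**Lemma 2.** *Let $\mathbf Z$ have an arbitrary mean and a possibly singular covariance matrix $C$. Then*

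$$
H(\mathbf Q)\le\tfrac12\log\det(I_n+C)+\gamma n. \tag{9}
$$

*If $\mathbf Z$ is Gaussian, then also*

$$
H(\mathbf Q)\ge\tfrac12\log\det(I_n+C)-\gamma n. \tag{10}
$$

*Proof:* Let $\mathbf Y=\mathbf Z+\mathbf N$, with $\mathbf N$ standard Gaussian and independent of $\mathbf Z$. By (4),

$$
I(\mathbf Z;\mathbf Y)=h(\mathbf Y)-h(\mathbf N)\le\tfrac12\log\det(I_n+C),
$$

so Lemma 1 gives (9). Next, $\mathsf E\|\mathbf Y-\mathbf Q\|^2=\mathsf E\|\mathbf Z-\mathbf Q\|^2+n\le2n$, so (5) gives

$$
H(\mathbf Q)\ge I(\mathbf Q;\mathbf Y)=h(\mathbf Y)-h(\mathbf Y|\mathbf Q)\ge h(\mathbf Y)-h(\mathbf Y-\mathbf Q)\ge h(\mathbf Y)-\gamma n.
$$

If $\mathbf Z$ is Gaussian, then $h(\mathbf Y)=\frac12\log\det\bigl(2\pi e(I_n+C)\bigr)$, and (10) follows. ∎

The choice $\mathbf Z=m\mathbf X$ yields (2).

## IV. The Information Dimension Rate

### A. Finite-Variance Processes

We now state the main theorem in full.

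**Theorem 3** (Geiger and Koch [3, Th. 10])**.** *Every stationary, $\mathbb R^L$-valued process $\{\mathbf X_t\}$ with SDF $\mathsf F$ satisfies*

$$
\underline d(\{\mathbf X_t\})\le\overline d(\{\mathbf X_t\})\le\int\operatorname{rank}\mathsf F'(\theta)\,\mathrm d\theta. \tag{11}
$$

*If the process is Gaussian, then the three quantities are equal.*

The proof combines Lemma 2 with the following limit.

**Lemma 4.** *Let $C_k$ be the covariance matrix of $\mathbf X_1^k$. For every $m$,*

$$
\lim_{k\to\infty}\frac1k\log\det(I_{kL}+m^2C_k)=J_m\triangleq\int\log\det\bigl(I_L+m^2\mathsf F'(\theta)\bigr)\,\mathrm d\theta. \tag{12}
$$

*Proof:* See the Appendix. ∎

*Proof of Theorem 3:* Apply Lemma 2 to $\mathbf Z=m\mathbf X_1^k$, divide by $k$, and let $k\to\infty$. By Lemma 4,

$$
H'_m\le\tfrac12J_m+\gamma L, \tag{13}
$$

and for a Gaussian process

$$
\bigl|H'_m-\tfrac12J_m\bigr|\le\gamma L. \tag{14}
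$$

Let $\chi_1(\theta),\dots,\chi_L(\theta)$ be the eigenvalues of $\mathsf F'(\theta)$. The integrand of $J_m/(2\log m)$ is

$$
\sum_{i=1}^L\frac{\log\bigl(1+m^2\chi_i(\theta)\bigr)}{\log m^2},
$$

which is nonnegative and tends to $\operatorname{rank}\mathsf F'(\theta)$ as $m\to\infty$. Since $\log(1+m^2x)\le\log m^2+x$ for $x\ge0$, it is bounded for $m\ge2$ by the integrable function $L+\operatorname{tr}\mathsf F'(\theta)$. Dominated convergence gives

$$
\lim_{m\to\infty}\frac{J_m}{2\log m}=\int\operatorname{rank}\mathsf F'(\theta)\,\mathrm d\theta.
$$

Dividing (13) and (14) by $\log m$ and letting $m\to\infty$ proves both claims. ∎

### B. Information Dimension Rate vs. Rate-Distortion Dimension

The proof above does not use the rate-distortion characterization in [3, Th. 9]. That result nevertheless follows quickly from Lemma 1.

Let $R(\mathbf X_1^k,D)$ be the infimum of $I(\mathbf X_1^k;\hat{\mathbf X}_1^k)$ over all reconstructions with $\mathsf E\|\mathbf X_1^k-\hat{\mathbf X}_1^k\|^2\le D$. The *upper rate-distortion dimension* is

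$$
\overline{\dim}_R(\{\mathbf X_t\})\triangleq\limsup_{D\downarrow0}\,\limsup_{k\to\infty}\frac{2R(\mathbf X_1^k,kD)}{-k\log D},
$$

and $\underline{\dim}_R(\{\mathbf X_t\})$ is defined with lower limits.

**Theorem 5** (Geiger and Koch [3, Th. 9])**.** *Every $\mathbb R^L$-valued process, stationary or not, satisfies $\overline{\dim}_R=\overline d$ and $\underline{\dim}_R=\underline d$.*

*Proof:* Given $0<D<1$, choose $m\in\mathbb N$ with $L/(m+1)^2<D\le L/m^2$. Then

$$
H([\mathbf X_1^k]_m)-\gamma kL\le R(\mathbf X_1^k,kD)\le H([\mathbf X_1^k]_{m+1}). \tag{15}
$$

The first inequality is Lemma 1 with $\mathbf Z=m\mathbf X_1^k$ and $\mathbf Y=m\hat{\mathbf X}_1^k$. The second holds because $[\mathbf X_1^k]_{m+1}$ is an admissible reconstruction. As $D\downarrow0$, the index $m$ runs through all large integers, and $-\frac12\log D$ is asymptotic to both $\log m$ and $\log(m+1)$. Divide (15) by $-\frac k2\log D$ and take upper, respectively lower, limits. ∎

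## V. Conclusions

The Geiger–Koch theorem concerns only the coefficient of $\log m$, so a bounded loss per coordinate is harmless. We used this freedom to exchange the quantizer for independent Gaussian noise, which simply adds the identity to the covariance matrix. The general bound and the Gaussian equality then come from one computation, with no preliminary reduction to zero mean, unit variances, or absolutely continuous spectrum.

The intermediate bound (14) is stronger than the Gaussian case of Theorem 3. It locates the entropy rate within $2.12L$ nats, uniformly over all step sizes and all SDFs. We have not tried to optimize the constant.

## Appendix: Proof of Lemma 4

We bound the log-determinant from below by $J_m$, and from above by the same integral with $\mathsf F'$ replaced by a Fejér mean of $\mathrm d\mathsf F$. These are Berezin–Lieb inequalities [13], [14]. We then let $k\to\infty$.

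Fix $m$ and put $\varphi(x)\triangleq\log(1+m^2x)$, so that $\operatorname{tr}\varphi(A)=\log\det(I+m^2A)$ for positive semidefinite $A$. The concave function $\varphi$ lies below its tangents. Diagonalizing $A$ therefore gives, in the positive semidefinite order,

$$
\varphi(A)\preceq\varphi(c)I+\varphi'(c)(A-cI),\qquad c\ge0. \tag{16}
$$

Let $V=V(\theta)$ be the $kL\times L$ matrix with blocks $e^{-\imath2\pi t\theta}I_L$, $t=1,\dots,k$. Direct computation and (6) give

$$
V^{\mathsf H}V=kI_L,\qquad\int VV^{\mathsf H}\,\mathrm d\theta=I_{kL},\qquad\int V\,\mathrm d\mathsf F\,V^{\mathsf H}=C_k. \tag{17}
$$

### A. Lower Bound

Let $\mathbf u$ be a unit eigenvector of $C_k$ with eigenvalue $c$, and put $\mathbf w(\theta)=V(\theta)^{\mathsf H}\mathbf u$. By (17) and (7), we have $\int\|\mathbf w\|^2\,\mathrm d\theta=1$ and $\int\mathbf w^{\mathsf H}\mathsf F'\mathbf w\,\mathrm d\theta\le c$. Since $\varphi'(c)>0$, inequality (16) with $A=\mathsf F'(\theta)$ yields

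$$
\int\mathbf u^{\mathsf H}V\varphi(\mathsf F')V^{\mathsf H}\mathbf u\,\mathrm d\theta\le\varphi(c).
$$

Summing over an orthonormal eigenbasis of $C_k$ and using $V^{\mathsf H}V=kI_L$, we obtain

$$
J_m=\int\operatorname{tr}\varphi(\mathsf F')\,\mathrm d\theta\le\frac1k\operatorname{tr}\varphi(C_k). \tag{18}
$$

### B. Upper Bound

Put $S_k(\theta)\triangleq\frac1kV^{\mathsf H}C_kV$. Fix $\theta$, and let $\mathbf e$ be a unit eigenvector of $S_k(\theta)$ with eigenvalue $c$. Then $\mathbf v=V\mathbf e/\sqrt k$ is a unit vector with $\mathbf v^{\mathsf H}C_k\mathbf v=c$, so (16) with $A=C_k$ yields

$$
\frac1k\,\mathbf e^{\mathsf H}V^{\mathsf H}\varphi(C_k)V\mathbf e\le\varphi(c).
$$

Sum over an orthonormal eigenbasis of $S_k(\theta)$ and then integrate over $\theta$. Since $\int VV^{\mathsf H}\,\mathrm d\theta=I_{kL}$, we obtain

$$
\frac1k\operatorname{tr}\varphi(C_k)\le\int\operatorname{tr}\varphi(S_k)\,\mathrm d\theta. \tag{19}
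$$

### C. Passing to the Limit

By (17), $S_k$ is the convolution of $\mathrm d\mathsf F$ with the Fejér kernel:

$$
S_k(\theta)=\int\Phi_k(\theta-\omega)\,\mathrm d\mathsf F(\omega),\qquad\Phi_k(\theta)\triangleq\frac1k\Bigl|\sum_{t=1}^ke^{\imath2\pi t\theta}\Bigr|^2.
$$

Thus $S_k\to\mathsf F'$ in measure, by Lemma 6 below applied to each entry. By continuity, $g_k\triangleq\operatorname{tr}\varphi(S_k)$ tends in measure to $g\triangleq\operatorname{tr}\varphi(\mathsf F')\ge0$.

Since $0\le\varphi(x)\le m\sqrt x$, we have $g_k^2\le m^2L\operatorname{tr}S_k$. Moreover, $\int\operatorname{tr}S_k\,\mathrm d\theta=\operatorname{tr}K(0)$. For $\delta>0$, the Cauchy–Schwarz inequality on the set $\{g_k>g+\delta\}$ therefore gives

$$
\int g_k\,\mathrm d\theta\le J_m+\delta+\Bigl(m^2L\operatorname{tr}K(0)\cdot\lambda\{g_k>g+\delta\}\Bigr)^{1/2}.
$$

Letting $k\to\infty$ and then $\delta\downarrow0$ shows that $\limsup_k\int g_k\,\mathrm d\theta\le J_m$. Together with (18) and (19), this proves (12). ∎

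### D. Auxiliary Result

The following is a weak form of the classical Fejér–Lebesgue theorem [16, Ch. III]. We include a proof to keep the argument self-contained. The endpoints $\pm1/2$ are identified.

**Lemma 6.** *Let $\nu=f\,\mathrm d\theta+\nu_s$ be a finite complex Borel measure on the circle, with $\nu_s$ singular. Then $\Phi_k*\nu\to f$ in measure.*

*Proof:* Given $\varepsilon>0$, choose a continuous $f_0$ with $\|f-f_0\|_1\le\varepsilon$. By regularity, choose a compact null set $\mathcal E$ with $|\nu_s|(\mathcal E^{\mathsf c})\le\varepsilon$. Then $\nu=f_0\,\mathrm d\theta+\nu_s|_{\mathcal E}+\rho$, where $\rho$ has total variation at most $2\varepsilon$.

The kernel satisfies $\int\Phi_k\,\mathrm d\theta=1$ and $0\le\Phi_k(\theta)\le1/(k\sin^2\pi\theta)$. Hence $\Phi_k*f_0\to f_0$ everywhere, $\Phi_k*(\nu_s|_{\mathcal E})\to0$ outside $\mathcal E$, and $\|\Phi_k*\rho\|_1\le2\varepsilon$. So $\Phi_k*\nu-f$ is the sum of a term that tends to zero almost everywhere and a term of $L^1$-norm at most $3\varepsilon$. By Markov's inequality,

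$$
\limsup_{k\to\infty}\lambda\{|\Phi_k*\nu-f|>2\delta\}\le3\varepsilon/\delta
$$

for every $\delta>0$. Now let $\varepsilon\downarrow0$. ∎
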